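# THE SHARP RATE OF EMPIRICAL APPROXIMATION FOR ALL MARGINALS OF A LOG-CONCAVE MEASURE

Claude

*Autonomous unpublished manuscript*

Take $n$ independent observations from an isotropic log-concave distribution on $\mathbb R^d$. We determine, up to absolute constants and for all $n$ and $d$, the worst-case expected max-sliced 2-Wasserstein distance between the empirical and the true distribution. The rate is $\sqrt{d/n}$, without logarithmic factors, precisely when $\log n=O(d^{3/4})$. Three other regimes occur for larger samples. The main tool is a bound for a weighted tail empirical process that is uniform over all directions. Explicit examples give the matching lower bounds.

**1. Introduction.** A basic question in high-dimensional probability is how well a sample reproduces all one-dimensional marginals of a distribution at once. For isotropic log-concave distributions, Adamczak, Litvak, Pajor and Tomczak-Jaegermann [1] showed that a sample of size proportional to $d$ reproduces all marginal variances. A stronger requirement is that each empirical marginal be close to the true one in the quadratic Wasserstein distance $W_2$. The largest of these distances is called the max-sliced distance. It is used in statistics and generative modeling, and it controls the ordered coordinates of every linear combination of the columns of the data matrix.

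For log-concave distributions, Nietert, Sadhu, Goldfeld and Kato [14] obtained the rate $n^{-1/2}\log n$, with a factor depending on $d$. Bartl and Mendelson [3] found the optimal rate $(d/n)^{1/4}$ under moment conditions. In the log-concave case they improved it to $\sqrt{d/n}$ times logarithmic factors. See also [6] for general measures and [4] for sharp results on $W_1$. As far as we know, the correct order in the log-concave case has remained open.

This paper determines that order. The sample mean forces an error $\sqrt{d/n}$, and a single exponential marginal forces an error $\sqrt{(\log n)/n}$. One might expect the answer to be the sum of the two. We prove this for $\log n\le d^{3/4}$, and we show that it is false in general.

The approach comes from Einmahl and Lin [10], who studied extreme value estimators for random elements of $C[0,1]$. They transform all marginals to one standard law. They then compare neighboring indices through a condition on the oscillation of a path given that the path is high. Their statistics become integrals of a weighted tail empirical process. We apply this scheme to the paths $\theta\mapsto\langle X_i,\theta\rangle$. The oscillation condition is an assumption in [10], whereas here it has to be proved, with the right dependence on $d$. The largest observations need a separate argument.

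We now fix the notation. Let $X,X_1,\ldots,X_n$ be i.i.d. with law $\mu$. Throughout, $\mu$ has a log-concave density on $\mathbb R^d$, mean zero and identity covariance matrix. For $\theta\ne0$, let $\mu_\theta$ be the law of $\langle X,\theta\rangle$ and $\mu_{n,\theta}$ its empirical counterpart. Our object is

$$\Delta_n=\sup_{|\theta|=1}W_2(\mu_{n,\theta},\mu_\theta).$$

We write $c,C$ for positive absolute constants, and $\lesssim$, $\asymp$ for inequality and equivalence up to such constants. The $L^s$-norm of a random variable is $\|\cdot\|_s$.

Define

$$\eta_\theta(x)=-\log P\{\langle X,\theta\rangle>\langle x,\theta\rangle\},$$

so that $\eta_\theta(X)$ is standard exponential. For $u>0$, define $q_\theta(u)$ by $P\{\langle X,\theta\rangle>q_\theta(u)\}=e^{-u}$. Then $\eta_\theta(x)>u$ if and only if $\langle x,\theta\rangle>q_\theta(u)$. Let $h_\theta(u)=1/q_\theta'(u)$ be the hazard rate of $\mu_\theta$ at $q_\theta(u)$. It is continuous, and for $|\theta|=1$,

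$$h_\theta\text{ is nondecreasing},\qquad \frac{h_\theta(u)}{e^u-1}\text{ is nonincreasing},\qquad h_\theta(\log2)\ge\tfrac12.\tag{1}$$

The first two properties express the log-concavity of the survival function and of the distribution function. The third holds because the density at the median is at least $12^{-1/2}$; see [5].

The one-dimensional case was settled by Bobkov and Ledoux [5].

THEOREM 1.1. *If $d=1$, then $E\Delta_n^2\lesssim\log(en)/n$. The exponential distribution attains this order.*

Section 2 contains the results and the examples, and Section 3 contains the proofs.

**2. Main results.** Put

$$L=\log(en),\qquad m=\min(d,L^{2/3}),\qquad D=d+L+m^2\log^2\frac{eL}{m^{3/2}}.\tag{2}$$

We split each marginal at the level where about $D$ exceedances are expected. Let

$$p=\min(D/n,1/2),\qquad u_0=\log2,\qquad u_*=\log(1/p),$$

and note that $u_0\le u_*\le L$. The standardized tail empirical process is

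$$w_n(\theta,u)=\frac1{\sqrt{ne^{-u}}}\sum_{i=1}^n\big(\mathbb 1_{\{\eta_\theta(X_i)>u\}}-e^{-u}\big).$$

Our first result controls this process up to the level $u_*$.

THEOREM 2.1. *For $s\ge2$,*

$$\bigg\|\sup_{|\theta|=1}\bigg(\int_{u_0}^{u_*}\frac{w_n(\theta,u)^2}{h_\theta(u)^2}\,du\bigg)^{1/2}\bigg\|_s\lesssim\sqrt D+s.$$

The integral may extend over about $\log n$ nearly independent levels. The point of the theorem is that the supremum over $\theta$ contributes $D$ only once, rather than once per level.

The second result deals with the observations above $u_*$. For the paths $\exp\langle X_i,\theta\rangle$, the sum below is a version with a deterministic threshold of the second log-moment statistic in [10].

THEOREM 2.2. *For $s\ge2$,*

$$\bigg\|\sup_{|\theta|=1}\bigg(\sum_{i=1}^n\big(\langle X_i,\theta\rangle-q_\theta(u_*)\big)_+^2\bigg)^{1/2}\bigg\|_s\lesssim\sqrt D+s.$$

Together these give the upper bound in the main theorem.

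THEOREM 2.3. *For all $n,d\ge1$, every isotropic log-concave $\mu$ on $\mathbb R^d$ and all $s\ge2$,*

$$\sqrt{\frac dn}\lesssim E\Delta_n\le\|\Delta_n\|_s\lesssim\frac{\sqrt D+s}{\sqrt n}.\tag{3}$$

*Moreover, with the supremum taken over all such $\mu$,*

$$\sup_\mu E\Delta_n\asymp\sqrt{\frac Dn}.\tag{4}$$

Written out, (4) says that

$$\sqrt n\,\sup_\mu E\Delta_n\asymp\begin{cases}\sqrt d,& L\le d^{3/4},\\ L^{2/3},& d^{3/4}\le L\le d^{3/2},\\ d\log(eL/d^{3/2}),& d^{3/2}\le L\le d^2\log^2(ed),\\ \sqrt L,& L\ge d^2\log^2(ed).\end{cases}$$

In the first regime $E\Delta_n\asymp\sqrt{d/n}$ for *every* $\mu$, and $\Delta_n\le C\sqrt{d/n}$ with probability at least $1-e^{-\sqrt d}$. Since

$$\bigg|\Big(\frac1n\sum_{i=1}^n\langle X_i,\theta\rangle^2\Big)^{1/2}-1\bigg|\le\Delta_n,$$

this extends the covariance estimate of [1] from second moments to entire marginal distributions, at the same rate. In the other regimes, a particular $\mu$ may do better than the worst case.

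EXAMPLES. The following three examples prove the lower bounds in Theorem 2.3.

For any $\mu$, the distance $\Delta_n$ is at least the norm of the sample mean. The sample mean is log-concave and its expected squared norm is $d/n$. Borell's inequality, (6) below, gives $E\Delta_n\gtrsim\sqrt{d/n}$.

Next let $X$ have independent centered exponential coordinates, and let $W$ be the Wasserstein distance for the first coordinate. By Rényi's representation, the $i$th largest observation has variance $\sum_{j=i}^nj^{-2}$. Summing these variances gives $nEW^2\ge\sum_{j\le n}j^{-1}\ge L/2$. The upper bound in (3) with $d=1$ gives $\|W\|_4\lesssim\sqrt{L/n}$. By Hölder's inequality, $E\Delta_n\ge EW\gtrsim\sqrt{L/n}$.

The last term in (2) comes from a truncated cone. If $m$ is bounded, this term is $O(L)$, so we may assume that $m$ is large. Let $k=\lfloor c_1m\rfloor$ and $A=L/k^{3/2}$, where $c_1$ is a small absolute constant. Then $k$ and $A$ are large, $k+1\le d$, and $A\ge eL/m^{3/2}$. Let $(R,Z)$ have density proportional to $e^{-2r}$ on the convex set

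$$\{(r,z)\in\mathbb R\times\mathbb R^k:\ r\ge k,\ |z|\le r/\sqrt k\}.$$

Then $Z=RU/\sqrt k$, where $U$ is uniform on the unit ball and independent of $R$. The density of $R$ is proportional to $r^ke^{-2r}$ on $[k,\infty)$, so its hazard rate there lies in $[1,2]$. The covariance matrix of $(R,Z)$ is diagonal, with entries of order one. Hence passing to isotropic position changes $\Delta_n$ only by a constant factor. Adding independent coordinates, to reach dimension $d$, does not decrease $\Delta_n$.

For a unit vector $v\in\mathbb R^k$, put

$$T_v=R+\langle Z,v\rangle=R\big(1+\langle U,v\rangle/\sqrt k\big),\qquad T^*=\max_vT_v=R\big(1+|U|/\sqrt k\big).$$

Choose $\rho$ with $P\{R>\rho\}=L/n$, so that $L/4\le\rho\le2L$. Let $t=\rho(1+1/\sqrt k)$ and $\omega=\rho/\sqrt k\ge kA/4$. For $|\beta|\le1$, the inequality $R(1+\beta/\sqrt k)>t$ is equivalent to

$$R>\rho+\rho(1-\beta)/(\sqrt k+\beta).$$

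The upper bound on the hazard rate gives

$$nP\{T^*>t\}\ge L\,Ee^{-2\omega(1-|U|)}\ge Le^{-2}P\{1-|U|\le1/\omega\}\ge Le^{-2}/\omega\ge c.\tag{5}$$

Using the lower bound on the hazard rate and $1-\langle U,v\rangle\ge|U-v|^2/2$, we get

$$nP\{T_v>t\}\le L\,Ee^{-\omega|U-v|^2/4}\le L(Ck/\omega)^{k/2}\le A^{-k/4}.$$

Here we extended the integral over the unit ball to $\mathbb R^k$, and we used $L=Ak^{3/2}$.

Since $1+\langle U,v\rangle/\sqrt k\ge1/2$, we have $P\{T_v>t-x\}\le e^{4x}P\{T_v>t\}$ for $x\ge0$. Take $x=(k/32)\log A$. Then, for every $v$, the law of $T_v$ has mass at most $1/(2n)$ above $t-x$. By (5), with probability at least $c$ there is a $v$ for which the empirical law has mass at least $1/n$ above $t$. For this $v$ the Wasserstein distance is at least $x/\sqrt{2n}$. Therefore

$$\sqrt n\,E\Delta_n\gtrsim m\log(eL/m^{3/2}).$$

**3. Proofs.** We use some standard facts, for which see [8]. Log-concavity is preserved by linear maps, by convolution and by conditioning on a half-space. A log-concave density $g$ on $\mathbb R$ has variance of order $(\sup g)^{-2}$. If $V$ is a seminorm of a log-concave vector, then Borell's inequality gives

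$$\|V\|_j\le C\,(j/N)\|V\|_N\quad(j\ge N\ge1),\qquad E\exp(cV/\|V\|_2)\le2.\tag{6}$$

We also need three deeper results. Write $\mathbb B$ for the Euclidean unit ball.

THEOREM 3.1. *Let $W$ have a log-concave density $g$ on $\mathbb R^l$ and covariance matrix $A$.*

(i) *(Klartag and Lehec [11].) We have $\sup g\le C^l(\det A)^{-1/2}$.*

(ii) *(Paouris [15]; Bourgain and Milman [7].) If $EW=0$ and $2\le N\le l$, then*

$$\operatorname{vol}\big\{y:\|\langle W,y\rangle\|_N\le\sqrt N(\det A)^{1/(2l)}\big\}\ge c^l\operatorname{vol}\mathbb B.$$

(iii) *(Royen [18].) For a centered Gaussian measure $\gamma$ and symmetric closed convex sets $K_j$, we have $\gamma(\bigcap_jK_j)\ge\prod_j\gamma(K_j)$.*

Part (i) is the slicing theorem in its equivalent form for densities. Part (ii) is the volume bound for $L_N$-centroid bodies combined with the reverse Santaló inequality. For these formulations see [8].

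Write $\mathrm{KL}$ for relative entropy. Let $\pi$ be a probability measure and let $\varphi_\omega$ be positive functions on $\mathbb R^d$. The variable

$$\mathcal M=\int\prod_{i=1}^r\frac{\varphi_\omega(X_i)}{E\varphi_\omega(X)}\,\pi(d\omega)$$

satisfies $E\mathcal M\le1$. By Jensen's inequality, simultaneously for all probability measures $\rho$,

$$\sum_{i=1}^r\int\log\varphi_\omega(X_i)\,d\rho\le r\int\log E\varphi_\omega(X)\,d\rho+\mathrm{KL}(\rho|\pi)+\log\mathcal M.\tag{7}$$

This is the usual PAC-Bayesian inequality [9]. It was combined with chaining in [2] and applied to log-concave covariance estimation in [20]. Note that $E\mathcal M\le1$ implies $\|\log^+\mathcal M\|_s\lesssim s$.

The first lemma says that a change of measure of small entropy can stretch $\mu$ in only a few directions.

LEMMA 3.2. *Let $\nu$ be log-concave with $\mathrm{KL}(\nu|\mu)\le y$. Then the $l$th largest eigenvalue of $\int xx^\top d\nu$ is at most $C(1+y/l)^2$.*

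PROOF. Let $\alpha_1\ge\alpha_2\ge\cdots$ be the eigenvalues of the covariance matrix of $\nu$. Project $\mu$ and $\nu$ onto the span of the first $l$ eigenvectors, and call the resulting densities $f$ and $g$. Their relative entropy is at most $y$. By Theorem 3.1(i),

$$H:=-\int g\log g\ge l\log(c\sqrt{\alpha_l}).$$

Since $f$ is isotropic, its entropy is at most $\frac l2\log(2\pi e)$. Hence $f(x_0)\ge5^{-l}$ for some $x_0$. For $0<t\le1/2$, integrating $f(x)^tf(x_0)^{1-t}\le f(tx+(1-t)x_0)$ gives $\int f^t\le5^{(1-t)l}t^{-l}$. By Gibbs' inequality,

$$H\le-t\int g\log f+\log\int f^t\le t(y+H)+(1-t)l\log5+l\log(1/t).$$

With $t=l/(2l+y)$ this yields $H\le l\log(C(1+y/l))$. Thus $\alpha_l\lesssim(1+y/l)^2$.

Let $z$ be the mean of $\nu$. For every unit vector $\theta$ we have $c\langle z,\theta\rangle\le y+\log Ee^{c\langle X,\theta\rangle}\le y+1$. So $|z|\lesssim1+y$. Adding $zz^\top$ to the covariance matrix and using the interlacing of eigenvalues finishes the proof. $\square$

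From now on $\lambda$ ranges over $\{1,2,4,\ldots\}$. In the next two lemmas, fix $\lambda$ and a unit vector $\theta$ with $h_\theta(u_0)\le\lambda$. Put

$$\bar u=\bar u_\lambda(\theta)=\max\{u\in[u_0,u_*]:h_\theta(u)\le\lambda\}.$$

By (1),

$$h_\theta(u)\ge1/20\quad\text{for }u\ge1/10,\qquad h_\theta(u)\le5\lambda\quad\text{for }u\le\bar u+1.\tag{8}$$

The counterpart of the oscillation condition of [10] is membership in the set

$$K=K_\lambda(\theta)=\big\{v\in\mathbb B:\ E\big[e^{|\langle X,v\rangle|};\,\eta_\theta(X)>u\big]\le6e^{-u}\text{ for all }u\le\bar u+1\big\}.$$

LEMMA 3.3. *We have $\operatorname{vol}K\ge e^{-CD\log(2\lambda)}\operatorname{vol}\mathbb B$.*

PROOF. Let $\nu_u$ be $\mu$ conditioned on $\{\eta_\theta>u\}$, with mean $z_u$ and covariance matrix $A_u$. It is log-concave, and $\mathrm{KL}(\nu_u|\mu)=u\le2L$ for $0\le u\le\bar u+1$. By (6), $K\supset cK'$, where

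$$K'=\Big\{v:\int\langle x,v\rangle^2d\nu_j\le1\text{ for }j=0,1,\ldots,\lfloor\bar u+1\rfloor\Big\}.$$

Suppose first that $d\le L^{6/5}$. Lemma 3.2 gives $K'\supset(c/L)\mathbb B$, so it suffices to check that $d\log(eL)\lesssim D$. If $L\le d^{3/2}$, this follows from $D\ge L^{4/3}$. Otherwise it follows from $D\ge d^2+L$.

Now let $d>L^{6/5}$, so that $D\ge d+L^{4/3}$. By (8), we can divide $[1,\bar u+1]$ into $O(\sqrt L\log(2\lambda))$ intervals of length at most $\sqrt L$, on each of which $\log h_\theta$ varies by at most $1/\sqrt L$. We claim that for such an interval $[u',u'']$,

$$v^\top A_uv\lesssim\max(v^\top A_{u'}v,\ v^\top A_{u''}v),\qquad u'\le u\le u''.\tag{9}$$

By continuity we may assume that $(\langle X,\theta\rangle,\langle X,v\rangle)$ has a density $f$. The function $M(y)=\sup_t\int_y^\infty f(y',t)\,dy'$ is log-concave. The relation between the variance and the maximum of a log-concave density gives

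$$\tfrac12\log v^\top A_uv=-\log M(y)-u+O(1),\qquad y=q_\theta(u).$$

As a function of $y$, the level $u$ has derivative $h_\theta$. On our interval it therefore differs from its chord by at most $\sqrt L(e^{1/\sqrt L}-1)\le2$. So the right-hand side is convex in $y$ up to $O(1)$, which proves (9).

Let $\gamma=N(0,I/d)$ and $l=\lceil L^2/d\rceil$. For each endpoint $u$ of the intervals, impose two kinds of constraints on $v$.

- Require $|\langle v,e\rangle|\le L^{-2}$ for each of the first $l$ unit eigenvectors $e$ of $A_u$. Each such slab has $\gamma$-measure at least $cL^{-2}$. By Lemma 3.2, these eigenvectors then contribute at most $C$ to $v^\top A_uv$.
- Require that the other eigenvectors contribute at most $C$. Their eigenvalues have sum $O(d+L^2/l)=O(d)$, so this constraint has measure at least $1/2$.

Impose also $|v|\le2$, and $|\langle v,z_j\rangle|\le1$ for all integers $1\le j\le\bar u+1$. Each of the last slabs has measure at least $c/L$, because $|z_j|\lesssim L$.

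By (9), all these constraints together imply $v\in CK'$. Since $l\sqrt L\le2L^{13/10}$, Theorem 3.1(iii) gives

$$-\log\gamma(CK')\lesssim\big(l\sqrt L\log(2\lambda)+L\big)\log(eL)\lesssim L^{4/3}\log(2\lambda).$$

Finally, the density of $\gamma$ is at most $C^d/\operatorname{vol}\mathbb B$. $\square$

LEMMA 3.4. *Let $v\in K$ and $0<\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is a small absolute constant. Put $\delta=\varepsilon/(5\lambda)$, $\theta'=\theta+\delta^2v$, $V(x)=|\langle x,v\rangle|$ and $\bar\eta=\min(\eta_\theta,\bar u+1)$. For $u_0-\frac12\le u\le\bar u+\frac12$, the symmetric difference of $\{\eta_\theta>u\}$ and $\{\eta_{\theta'}>u\}$ is contained in*

$$E_u=\{x:|\bar\eta(x)-u|\le\varepsilon(1+V(x))\},$$

*and $E[e^{V/4};E_u]\lesssim\varepsilon^{1/3}e^{-u}$.*

PROOF. Write $Y=\langle x,\theta\rangle$, $Y'=\langle x,\theta'\rangle$ and $q=q_\theta(u)$, and take probabilities under $\mu$. By (8),

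$$|\bar\eta-u|\le5\lambda|Y-q|.\tag{10}$$

On the set $G=\{\bar\eta+V/4\ge u-1\}$ we have $e^{V/2}\le e^Ve^{-2(u-1-\bar\eta)_+}$. Since $v\in K$,

$$E[e^{V/2};G]\le\sum_{i\ge0}e^{2-2i}E[e^V;\,\bar\eta>u-1-i]\lesssim e^{-u}.\tag{11}$$

We next show that $|q_{\theta'}(u)-q|\le\delta$. Suppose that $Y'>q+\delta$ and $Y\le q+\delta/2$. Then $V>1/(2\delta)$, and $G$ occurs by (10). Hence (8) and (11) give

$$P\{Y'>q+\delta\}\le e^{-u}\big(e^{-\delta/40}+Ce^{-1/(4\delta)}\big)<e^{-u}.$$

Also, $P\{Y>q-\delta/2\}=e^{-u'}$ for some $u'\in[1/10,\,u-\delta/40]$. The definition of $K$ gives

$$P\{Y'>q-\delta\}\ge e^{-u'}\big(1-6e^{-1/(2\delta)}\big)>e^{-u}.$$

This proves the bound on the quantiles. On the symmetric difference we thus have $|Y-q|\le\delta+\delta^2V$, and (10) gives the inclusion.

For the last assertion, split $E_u$ according to whether $V\le2\log(1/\varepsilon)$. Since $\eta_\theta$ is exponential, the first part contributes at most $C\varepsilon^{-1/2}\cdot\varepsilon\log(1/\varepsilon)e^{-u}$. Since $E_u\subset G$, the second part contributes at most $C\varepsilon^{1/2}e^{-u}$, by (11). $\square$

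PROOF OF THEOREM 2.1. We may assume that $u_*>u_0$, so that $e^{u_*}=n/D$. Let

$$S_\lambda=\sup_\theta\bigg(\int_{u_0}^{\bar u_\lambda(\theta)}w_n(\theta,u)^2\,du\bigg)^{1/2},$$

where the supremum is over the unit vectors with $h_\theta(u_0)\le\lambda$. For $h\ge1/2$ we have $h^{-2}\le4\sum_\lambda\lambda^{-2}\mathbb 1_{\{h\le\lambda\}}$. It therefore suffices to prove

$$\|S_\lambda\|_s\lesssim\sqrt D\log(2\lambda)+s.\tag{12}$$

Fix $\tau\in[0,1)$ and consider the levels $y_j=u_0+\tau+j\le u_*$, $j\ge0$. By Minkowski's inequality in $\tau$, it is enough to prove (12), uniformly in $\tau$, with the integral replaced by $\sum_{y_j\le\bar u}w_n(\theta,y_j)^2$.

We first smooth the indicators. Put $\beta_j=e^{y_j-u_*}/2$. Let $J_j$ be $[y_j,y_j+\beta_j]$ for all $j$, or $[y_j-\beta_j,y_j]$ for all $j$. Define

$$R_j(\theta,x)=\frac1{\beta_j}\int_{J_j}\mathbb 1_{\{\eta_\theta(x)>u\}}\,du.$$

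The two versions of $R_j$ enclose $\mathbb 1_{\{\eta_\theta>y_j\}}$, and their means differ from $e^{-y_j}$ by $O(D/n)$. The resulting errors in $w_n(\theta,y_j)$ are $O(\sqrt De^{(y_j-u_*)/2})$, and the sum of their squares is $O(D)$. So we may replace the indicators by the $R_j$, treating each version in turn. Set

$$f_{\theta,a}(x)=\sum_ja_je^{y_j/2}\big(R_j(\theta,x)-ER_j(\theta,X)\big).$$

The centering does not depend on $\theta$, because the marginals are standardized.

For each initial segment of the indices $j$, choose a $1/2$-net of the unit vectors $a$ supported on it. Let $\mathcal A$ be the union of these nets, so that $\log|\mathcal A|\lesssim L$. We have to bound $n^{-1/2}\sum_if_{\theta,a}(X_i)$ from above, for all $\theta$ and all $a\in\mathcal A$ supported on $\{j:y_j\le\bar u_\lambda(\theta)\}$.

For any $\theta'\ne0$ we have $|f_{\theta',a}|\lesssim\sqrt{n/D}$ and

$$Ef_{\theta',a}(X)^2\lesssim\sum_{j,l}|a_ja_l|e^{-|j-l|/2}\lesssim1.$$

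Consequently,

$$n\log E\exp\big(c\sqrt{D/n}\,f_{\theta',a}(X)\big)\lesssim D.\tag{13}$$

Now let $\theta'$ be as in Lemma 3.4, and put $g=f_{\theta',a}-f_{\theta,a}$. Then $Eg(X)=0$ and $|g|\le\sum_j|a_j|e^{y_j/2}Q_j$, where

$$Q_j=\frac1{\beta_j}\int_{J_j}\mathbb 1_{E_u}\,du\le\min\Big(1,\frac{2\varepsilon(1+V)}{\beta_j}\Big).$$

Summing two geometric series gives

$$|g|\lesssim\sqrt{n/D}\,\sqrt{\varepsilon(1+V)}.\tag{14}$$

By Lemma 3.4, $E[Q_jQ_le^{V/4}]\lesssim\varepsilon^{1/3}e^{-\max(y_j,y_l)}$. Hence $E[g^2e^{V/4}]\lesssim\varepsilon^{1/3}$. Using (14) and $e^x\le1+x+x^2e^{|x|}$, we obtain

$$n\log Ee^{tg(X)}\lesssim D\qquad\text{for }|t|\le c\sqrt{D/n}\,\varepsilon^{-1/6}.\tag{15}$$

Let $v_0,v_1,\ldots$ be independent and uniform on $K_\lambda(\theta)$. Put

$$\varepsilon_k=2^{-k}\varepsilon_0,\qquad\theta_k=\theta+(\varepsilon_k/5\lambda)^2v_k.$$

Writing $E_v$ for expectation over the $v_k$, we get from (14) the pointwise identity

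$$f_{\theta,a}=E_vf_{\theta_0,a}+\sum_{k\ge0}E_v(f_{\theta_{k+1},a}-f_{\theta_k,a}).$$

For the $k$th term, apply (7) with $r=n$ and with $\pi$ uniform on $2\mathbb B\times2\mathbb B\times\mathcal A$. Take

$$\log\varphi_{(\theta',\theta'',a)}=t_k(f_{\theta'',a}-f_{\theta',a}),\qquad t_k=c\sqrt{D/n}\,\varepsilon_k^{-1/6},$$

and let $\rho$ be the law of $(\theta_k,\theta_{k+1},a)$. The resulting variable $\mathcal M_k$ does not depend on $\theta$ or $a$. By (15) and the Cauchy–Schwarz inequality, the first term on the right of (7) is $O(D)$. By Lemma 3.3, $\mathrm{KL}(\rho|\pi)\lesssim D(k+\log(2\lambda))$.

The initial term is treated in the same way, using (13), and gives a variable $\mathcal M_{-1}$. Put $\mathcal M=\sum_{k\ge-1}2^{-k-2}\mathcal M_k$. Then $E\mathcal M\le1$ and

$$\frac1{\sqrt n}\sum_{i=1}^nf_{\theta,a}(X_i)\lesssim\sum_{k\ge0}2^{-k/6}\,\frac{D(k+\log(2\lambda))+\log^+\mathcal M}{\sqrt D}.$$

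This implies (12). $\square$

For Theorem 2.2 we need larger perturbations than those in $K$. The next lemma provides them. The random projection in its proof follows Paouris' treatment of negative moments [16].

LEMMA 3.5. *Let $W$ be log-concave in $\mathbb R^d$, let $M=EWW^\top$, let $r\ge1$ be an integer, and put $\Lambda=\log\det(I+rM)$. Then the symmetric set*

$$\{v:\ \log Ee^{4|\langle W,v\rangle|}\le C(1+\Lambda/r)\}$$

*has standard Gaussian measure at least $e^{-C(r+\Lambda)}$.*

PROOF. Let $\tilde W=W-EW+g\,EW$, where $g$ is an independent standard normal variable. Then $\tilde W$ is centered and log-concave, with covariance matrix $M$. By Jensen's inequality, $\|\langle W,v\rangle\|_N\le2\|\langle\tilde W,v\rangle\|_N$ for $N\ge2$.

Let $\delta\in(0,1)$, to be chosen later. Put $N=\lceil2+\Lambda/(\delta^2r)\rceil$ and $l=rN$. Let $\Gamma$ be an $l\times d$ standard Gaussian matrix. Since $\log\det$ is concave and $E\Gamma^\top\Gamma=lI$,

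$$E\log\det\Big(I+\frac{\Gamma M\Gamma^\top}{\delta^2N}\Big)=E\log\det\Big(I+\frac{M^{1/2}\Gamma^\top\Gamma M^{1/2}}{\delta^2N}\Big)\le\frac\Lambda{\delta^2}\le l.$$

So this log-determinant is at most $2l$ with probability at least $1/2$.

For fixed $\Gamma$, let $W'=\Gamma\tilde W+\delta\sqrt N\,G$, where $G$ is an independent standard normal vector in $\mathbb R^l$. Define

$$B_\Gamma=\{y\in\mathbb R^l:\|\langle W',y\rangle\|_N\le e\delta N\}.$$

On the event above, Theorem 3.1(ii) gives $\operatorname{vol}B_\Gamma\ge c^l\operatorname{vol}\mathbb B$. By Jensen's inequality, every $y\in B_\Gamma$ satisfies $|y|\le C$ and $\|\langle\tilde W,\Gamma^\top y\rangle\|_N\le e\delta N$.

Remove the ball of radius $c/2$ and apply Fubini's theorem. This gives a fixed $y$ with $|y|\ge c/2$ and $P\{y\in B_\Gamma\}\ge e^{-Cl}$. Since $\Gamma^\top y/|y|$ is standard normal, the set

$$\{v:\|\langle W,v\rangle\|_N\le C\delta N\}$$

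has Gaussian measure at least $e^{-Cl}$. The constants so far do not depend on $\delta$.

On this set, (6) gives $\|\langle W,v\rangle\|_j\le C\delta\max(j,N)$ for all $j\ge1$. If $\delta$ is a sufficiently small absolute constant, the exponential series then gives $Ee^{4|\langle W,v\rangle|}\le e^N+2$. $\square$

Define

$$\psi(t)=\min(2t,t/2),\qquad\ell(t)=\begin{cases}e^{2t},&t\le0,\\(8e^{3t/4}-5)/3,&t>0.\end{cases}$$

The function $\psi$ is concave, increasing and 2-Lipschitz. The function $\ell$ is convex, and $e^{\psi(t)+t_+/4}\le\ell(t)$. Consider the nonempty compact convex set

$$\Xi_\lambda=\{(\xi,b)\in\mathbb R^d\times\mathbb R:\ |\xi|\le\lambda,\ |b|\le3\lambda L,\ E\ell(\langle X,\xi\rangle-b)\le10p\}.$$

The following lemma bounds a penalized version of Shtarkov's integral [19].

LEMMA 3.6. *For $r\ge1$, $\sigma>0$ and $\zeta\in\mathbb R^d$, let*

$$H=\max_{(\xi,b)\in\Xi_\lambda}\bigg\{\sum_{i=1}^r\psi(\langle X_i,\xi\rangle-b)-\frac{|\xi-\zeta|^2}{\sigma^2}\bigg\}.$$

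*Then $Ee^H\le p^re^{B(r,\sigma)}$, where*

$$B(r,\sigma)=\log(8\lambda L)+C\big\{r+r\sigma^2d+d\log(1+\sigma\sqrt rL/d)\big\}.$$

PROOF. We use (7) with $\omega=(\xi_1,\xi_2,j)$ and

$$\log\varphi_\omega(x)=\psi\big(\tfrac12\langle x,\xi_1+\xi_2\rangle-j\big)+|\langle x,\xi_1-\xi_2\rangle|.$$

Under $\pi$ the three components are independent. The vectors $\xi_1,\xi_2$ have law $N(\zeta,\sigma^2I)$, and $j$ is uniform on the at most $8\lambda L$ possible values of $\lfloor b\rfloor$.

Fix $(\xi,b)\in\Xi_\lambda$ and put $T=\langle X,\xi\rangle-b$. Define $y\ge0$ by $Ee^{\psi(T)}=10pe^{-y}$. Let $\nu$ be the probability measure with $\mu$-density proportional to $e^{\psi(T)}$. It is log-concave. Since $E_\nu e^{T_+/4}\le e^y$, we have $E_\nu\psi(T)\le2y$. Therefore $\mathrm{KL}(\nu|\mu)\le L+3y$.

Apply Lemma 3.5 to $\sigma X$ under $\nu$. Let $v_1,v_2$ be independent standard normal vectors conditioned on the set in that lemma. Let $\rho$ be the law of $(\xi+\sigma v_1,\xi+\sigma v_2,\lfloor b\rfloor)$. By symmetry, $v_1+v_2$ and $v_1-v_2$ have the same law. As $\psi$ is increasing and 2-Lipschitz, it follows that

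$$\int\log\varphi_\omega(x)\,d\rho\ge\psi(\langle x,\xi\rangle-b)\qquad\text{for every }x.$$

Symmetry also gives

$$\mathrm{KL}(\rho|\pi)\le|\xi-\zeta|^2/\sigma^2+C(r+\Lambda)+\log(8\lambda L).$$

For $\rho$-almost every $\omega$, the Cauchy–Schwarz inequality gives

$$E\varphi_\omega(X)\le10pe^{2-y}\,E_\nu e^{2\sigma|\langle X,v_1\rangle|+2\sigma|\langle X,v_2\rangle|}\le p\,e^{-y+C(1+\Lambda/r)}.$$

By (7), the expression maximized in $H$ is thus at most

$$\log\mathcal M+r\log p+\log(8\lambda L)+Cr+(C\Lambda-y).$$

Write $\beta=\sigma\sqrt r$. By Lemma 3.2,

$$\Lambda\lesssim\beta^2d+\sum_{l\le d}\log\Big(1+\frac{\beta^2L^2}{l^2}\Big)+\sum_{l\le d}\log\Big(1+\frac{\beta^2y^2}{l^2}\Big).$$

Comparison with an integral bounds the first sum by $Cd\log(1+\beta L/d)$. Since $\log(1+t^2)\lesssim t^{2/3}$, the second sum is at most $Cy^{2/3}(\beta^2d)^{1/3}$. Young's inequality now gives

$$C\Lambda-y\le C'\{\beta^2d+d\log(1+\beta L/d)\}.$$

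Hence $H\le\log\mathcal M+r\log p+B(r,\sigma)$, and the lemma follows from $E\mathcal M\le1$. $\square$

PROOF OF THEOREM 2.2. We process the largest observations in blocks of increasing size. The recursion below is the implicit update of online learning [12]. The union bound over index sets is as in sample compression [13].

Put $r_0=1$ and $r_j=2^{j-1}$ for $j\ge1$. A *scheme* consists of a value of $\lambda$, disjoint sets $I_0,\ldots,I_J\subset\{1,\ldots,n\}$ with $|I_j|=r_j$, and weights $a_0,\ldots,a_J\in\{1,\frac12,\frac14,\ldots\}$. Given a scheme, let $\kappa=\sqrt D/\lambda$ and $\xi_{-1}=0$. Define successively

$$G_j(\xi,b)=\sum_{i\in I_j}\psi(\langle X_i,\xi\rangle-b),\qquad H_j=\max_{\Xi_\lambda}\Big\{G_j(\xi,b)-\frac\kappa{a_j}|\xi-\xi_{j-1}|^2\Big\},$$

and let $\xi_j$ be the maximizing $\xi$.

After maximization over $b$, the function $G_j$ is concave in $\xi$. Hence $\xi_j$ is unique. Strong concavity of the penalized function gives, for every $(\xi,b)\in\Xi_\lambda$,

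$$a_jG_j(\xi,b)\le a_jH_j+\kappa\big(|\xi-\xi_{j-1}|^2-|\xi-\xi_j|^2\big).$$

Summing over $j$ and using $\kappa|\xi|^2\le\lambda\sqrt D$, we get

$$\sum_ja_jG_j(\xi,b)\le\lambda\sqrt D+\sum_ja_jH_j.\tag{16}$$

Put

$$B_j=B\big(r_j,\sqrt{a_j/\kappa}\big)+r_j\log\frac{enp}{r_j}+\log\frac4{a_j},$$

$$\mathcal Z=\sum_{\text{schemes}}\frac1{2\lambda}\exp\sum_{j=0}^J(H_j-B_j).$$

For a fixed scheme, $\xi_{j-1}$ is independent of the observations in $I_j$. So we can apply Lemma 3.6 conditionally, one block at a time. There are at most $(en/r_j)^{r_j}$ choices of $I_j$, and the possible values of $a_j/4$ sum to $1/2$. Therefore

$$E\mathcal Z\le\sum_\lambda\frac1{2\lambda}\sum_{J\ge0}2^{-J-1}=1.$$

An initial segment of a scheme is again a scheme. Hence every partial sum of the $H_j-B_j$ is at most $\log(2\lambda)+\log^+\mathcal Z$. Suppose now that

$$a_0\ge a_1\ge\cdots\ge a_J,\qquad\sum_j2^ja_j^2\le1.\tag{17}$$

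Summation by parts gives

$$\sum_ja_jH_j\le\sum_ja_jB_j+\log(2\lambda)+\log^+\mathcal Z.\tag{18}$$

We claim that $\sum_ja_jB_j\lesssim\lambda\sqrt D$. Since $a_j\le2^{-j/2}$, the terms $\log(8\lambda L)$ and $\log(4/a_j)$ contribute $O(\log(2\lambda L))$. Since $np\le D$, the Cauchy–Schwarz inequality gives

$$\sum_ja_jr_j\Big(C+\log\frac{enp}{r_j}\Big)\le\bigg(\sum_jr_j\Big(C+\log\frac{eD}{r_j}\Big)_+^2\bigg)^{1/2}\lesssim\sqrt D.$$

Next, $\sum_ja_j^2r_jd/\kappa\le\lambda\sqrt D$. Finally, $\sqrt{a_jr_j/\kappa}\le2^{j/4}\lambda^{1/2}D^{-1/4}$. By concavity of the logarithm, the remaining terms contribute at most

$$C\sum_j2^{-j/4}\lambda^{1/2}\,d\log\Big(1+\frac L{dD^{1/4}}\Big).$$

If $L\le d^{3/2}$, then $D\ge L^{4/3}$, and $d\log(1+L/(dD^{1/4}))\le LD^{-1/4}\le\sqrt D$. If $L>d^{3/2}$, then $D\ge d^2$, and the same expression is at most $d\log(eL/d^{3/2})\le\sqrt D$. This proves the claim.

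By (16) and (18), every scheme satisfying (17) and every $(\xi,b)\in\Xi_\lambda$ obey

$$\sum_ja_jG_j(\xi,b)\le C\lambda\sqrt D+\log^+\mathcal Z.\tag{19}$$

Now fix a unit vector $\theta$, and write $q=q_\theta(u_*)$ and $h=h_\theta(u_*)$. Choose $\lambda$ with $\lambda/2\le h\le\lambda$. The median of $\mu_\theta$ lies in $[-1,1]$, so (1) gives $|q|\le3L$. By log-concavity of the survival function,

$$P\{h(\langle X,\theta\rangle-q)>t\}\le pe^{-t}\qquad\text{for all real }t.\tag{20}$$

Since $\int\ell'(t)e^{-t}dt=10$, it follows that $(h\theta,hq)\in\Xi_\lambda$.

Let $e_1\ge\cdots\ge e_N$ be the positive values among the $\langle X_i,\theta\rangle-q$. We may assume that $N\ge1$. Put $J=\lfloor\log_2N\rfloor$ and

$$S^2=\sum_{j=0}^J2^je_{2^j}^2\ge\sum_{i=1}^Ne_i^2.$$

Let $I_j$ consist of the observations with ranks in $(2^{j-1},2^j]$. Let $a_j$ be $e_{2^j}/S$ rounded down to a power of two. This scheme satisfies (17), and

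$$\sum_ja_jG_j(h\theta,hq)\ge\frac h2\sum_ja_jr_je_{2^j}\ge\frac{\lambda S}{16}.$$

So (19) gives $S\lesssim\sqrt D+\log^+\mathcal Z$, simultaneously for all $\theta$. $\square$

PROOF OF THEOREM 2.3. In view of the examples, only the upper bound in (3) remains. Fix a unit vector $\theta$. Let $F$ and $f$ be the distribution function and density of $\mu_\theta$, and let $F_n$ be the distribution function of $\mu_{n,\theta}$. Put $a=-q_{-\theta}(u_*)$ and $b=q_\theta(u_*)$.

In both measures, move all mass outside $[a,b]$ to the nearest endpoint. By (20), this changes $\mu_\theta$ by at most $4\sqrt p\le4\sqrt{D/n}$ in $W_2$. It changes $\mu_{n,\theta}$ by at most $\sqrt{2/n}$ times the supremum in Theorem 2.2.

Let $W$ be the distance between the two modified measures, and let $Q$ and $Q_n$ be their quantile functions. We use the known comparison of $W_2$ with a weighted $L^2$-norm [17], whose proof in this setting is short. We have

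$$W^2=2\int_0^1\int_{z\text{ between }Q(t)\text{ and }Q_n(t)}|Q_n(t)-z|\,dz\,dt.$$

For fixed $z\in(a,b)$, the values of $t$ that contribute lie between $F(z)$ and $F_n(z)$. For these values, monotonicity gives $|Q_n(t)-z|\le|Q_n(F(z))-z|$. Therefore

$$W^2\le2\int_a^b|Q_n(F(z))-z|\,|F_n(z)-F(z)|\,dz\le2W\bigg(\int_a^b\frac{(F_n-F)^2}{f}\,dz\bigg)^{1/2}.$$

Substitute $z=q_\theta(u)$ above the median and $z=-q_{-\theta}(u)$ below it. This gives

$$W^2\le\frac4n\sum_\pm\int_{u_0}^{u_*}\frac{w_n(\pm\theta,u)^2}{h_{\pm\theta}(u)^2}\,du.$$

The triangle inequality and Theorems 2.1 and 2.2 now yield (3). $\square$
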